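\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\var}{\text{\rm -var}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A Variation Embedding and its Converse]{A Sharp Variation Embedding
Theorem and its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friz and Victoir showed that paths in $W^{\delta,p}$, $\delta>1/p$, have finite
$1/\delta$-variation. We embed $W^{\delta,p}$ into a strictly smaller variation
space, defined by weighted families of overlapping intervals, and prove that
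every path in that space belongs to $W^{\delta,p}$ after a change of time. No
stronger conclusion independent of the parametrization is therefore possible.
The result holds in any metric space and extends to all Besov spaces
$B^\delta_{p,r}$ with $1/p<\delta<1$. On the critical line we show that a
continuous real path can be time-changed into $B^{1/p}_{p,1}$ exactly when it
lies in the atomic space $U^p$. This leads to a description of the real paths
which have a $B^\delta_{p,r}$ parametrization, for all $0<\delta<1$ and
$1\le p,r\le\infty$. As applications we find the exact summability of the
increments of Besov paths, and we identify the Cameron--Martin paths of
fractional Brownian motion with $H<1/2$ up to a change of time.
\end{abstract}

\maketitle

\section{Fractional Sobolev and Besov Spaces}

Let $(E,d)$ be a metric space. By a \emph{path} we mean a continuous map
$h:[0,1]\to E$, and by a \emph{time change} an increasing homeomorphism $\phi$
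of $[0,1]$. For $I=[s,t]$, $s<t$, we write $h_I=d(h_s,h_t)$, $|I|=t-s$ and
$I^\circ=(s,t)$. Intervals \emph{overlap} if their interiors meet. Given
$0<\delta<1$, $1\le p\le\infty$ and $0<r\le\infty$, put
\begin{gather*}
\omega_p(h,\tau)=\sup_{0<u\le\tau}\big\|d(h_\cdot,h_{\cdot+u})\big\|_{L^p[0,1-u]},
\qquad
|h|_{B^\delta_{p,r}}=\big\|\big(2^{j\delta}\omega_p(h,2^{-j})\big)_{j\ge0}\big\|_{\ell^r},
\\
|h|_{W^{\delta,p};[s,t]}=\Big(\iint_{[s,t]^2}
\frac{d(h_u,h_v)^p}{|u-v|^{1+\delta p}}\,du\,dv\Big)^{1/p}\qquad(p<\infty).
\end{gather*}
The interval is omitted when it is $[0,1]$. Constants $C$, and those implicit in
$\asymp$, depend only on $\delta,p,r$. One has
$|h|_{W^{\delta,p}}\asymp|h|_{B^\delta_{p,p}}$.\footnote{Averaging the triangle
inequality over an intermediate point gives
$\omega_p(h,\tau)^p\le2^p\tau^{-1}\iint_{|u-v|\le\tau}d(h_u,h_v)^p\,du\,dv$. The
other direction is immediate.} Throughout,
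\[
q=\frac1\delta,\qquad \alpha=\delta-\frac1p,\qquad\text{and, if }\alpha>0,\qquad
\frac1\rho=\alpha+\frac1r .
\]

For $\alpha>0$, the embedding theorem of Friz and Victoir
\cite[Theorem 2]{FV06} is the estimate
\begin{equation}\label{FV}
|h|_{q\var;[s,t]}\le C\,(t-s)^\alpha\,|h|_{W^{\delta,p};[s,t]} .
\end{equation}
Friz and Pr\"omel \cite{FP} obtained the same bound from a weaker norm of Riesz
type. Liu, Pr\"omel and Teichmann \cite{LPT} proved
$B^\delta_{p,r}\subset C^{q\var}$ for $1\le r\le p$, and an embedding with a
larger variation exponent for $r>p$. Friz and Seeger \cite{FS} verified that $q$
cannot be lowered, and extended the classical critical embedding
$B^{1/p}_{p,1}\subset C^{p\var}$, see \cite{Pe}, to metric spaces.

The left side of \eqref{FV} does not depend on the parametrization. The best
possible result of this kind would thus compute $\inf_\phi|h\circ\phi|_{W^{\delta,p}}$
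in intrinsic terms. We do so in Section \ref{sec:main}, for the whole Besov
scale with $\alpha>0$. Section \ref{sec:crit} treats real paths when
$\alpha\le0$.

Three elementary facts will be used repeatedly.
\begin{enumerate}
\item[(A)] For $\kappa>0$, convolution with $(2^{-\kappa|j|})_j$ is bounded on
$\ell^r(\mathbb Z)$, $0<r\le\infty$.
\item[(B)] Call a positive sequence $\theta$ \emph{slowly varying} if
$2^{-1/2}\le\theta_{j+1}/\theta_j\le2^{1/2}$. A non-zero, non-negative sequence
with sum $S<\infty$ has a slowly varying majorant with sum at most $6S$, namely
its convolution with $(2^{-|j|/2})_j$.
\item[(C)] If $F\ge0$ is monotone and $(u_j)_{j\in\mathbb Z}$ is positive with
all ratios $u_{j+1}/u_j$, or all ratios $u_j/u_{j+1}$, in $[2^{1/2},2^{3/2}]$,
then $\|u^aF(u)\|_{L^r(du/u)}$ and $\|(u_j^aF(u_j))_j\|_{\ell^r}$ are
comparable, with constants depending on $a$ and $r$.
\end{enumerate}
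Our examples are built from \emph{trapezoids}
$u\mapsto c\,\vartheta((u-z)/w)$ of height $c\in\mathbb R$ and width $w$, where
$\vartheta(u)=\max(0,\min(1,3u,3-3u))$.

\begin{lemma}\label{lem:trap}
For $l=0,1,\dots$ let $g_l$ be a finite sum of trapezoids of common width $w_l$,
with non-overlapping supports in $[0,1]$, and let $c_l$ be the vector of their
heights. If $w_{l+1}\le2^{-1/2}w_l$ and $\sum_l g_l$ converges uniformly, then
\[
\Big|\sum_lg_l\Big|_{B^\delta_{p,r}}\le
C\,\big\|\big(w_l^{-\alpha}\|c_l\|_{\ell^p}\big)_l\big\|_{\ell^r}.
\]
\end{lemma}

\begin{proof}
The $L^p$ norms of $g_l$ and $\dot g_l$ give
\[
\tau^{-\delta}\omega_p(g_l,\tau)\le3\,w_l^{-\alpha}\|c_l\|_{\ell^p}
\min\big((\tau/w_l)^{-\delta},(\tau/w_l)^{1-\delta}\big).
\]
Each range $(2^{-j-1},2^{-j}]$ contains at most two of the $w_l$. Sum over $l$
and use (A).
\end{proof}

\section{A Variation Embedding and its Converse}\label{sec:main}

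Fix a path $h$. A family $\cF$ of intervals with $h_I>0$ is \emph{graded} if any
two distinct overlapping members $I,J$ satisfy $h_I\ge2h_J$ or $h_J\ge2h_I$. A
\emph{packing} is a finite graded family $\cF$ together with weights
$\lambda_I>0$ such that
\[
\sum_{I\in\cF}\lambda_I\one_{I^\circ}\le1 .
\]
For $q<p<\infty$ we define
\begin{equation}\label{defqp}
|h|_{(q,p)\var}=\sup_{\text{packings}}
\Big(\sum_{I\in\cF}\lambda_I^{1-q/p}\,h_I^q\Big)^{1/q},
\end{equation}
and similarly $|h|_{(q,p)\var;[s,t]}$, using only intervals in $[s,t]$. This
quantity is invariant under time changes, and its $q$-th power is super-additive
in $[s,t]$. A partition, with its zero increments discarded and all weights
equal to one, is a packing. Restricting the supremum to these gives the usual
$q$-variation.

\begin{theorem}\label{thm:sob}
Let $0<\delta<1$ and $1/\delta<p<\infty$. Every path $h$ satisfies
\[
|h|_{q\var;[s,t]}\le|h|_{(q,p)\var;[s,t]}\le
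C\,(t-s)^\alpha\,|h|_{W^{\delta,p};[s,t]},\qquad0\le s<t\le1 .
\]
Conversely, there is a time change $\phi$ such that
$|h\circ\phi|_{W^{\delta,p}}\le C\,|h|_{(q,p)\var}$.
\end{theorem}

Up to an affine rescaling of $[s,t]$, this is the case $r=p$ of the next theorem.
View the weights of a packing as a measure $\lambda$ on $\cF$. For
$\xi:\cF\to[0,\infty)$ let $\xi^*(t)=\inf\{y\ge0:\lambda(\xi>y)\le t\}$, and let
$\|\xi\|_{L^{q,\rho}(\lambda)}=\|t^{1/q}\xi^*(t)\|_{L^\rho(dt/t)}$ be the Lorentz
quasi-norm. We set
\[
|h|_{(q,p,r)\var}=\sup_{\text{packings}}
\big\|\big(\lambda_I^{-1/p}h_I\big)_{I\in\cF}\big\|_{L^{q,\rho}(\lambda)} .
\]
If $r=p$, then $\rho=q$ and we are back to \eqref{defqp}.

\begin{theorem}\label{thm:bes}
Let $0<\delta<1$, $1/\delta<p\le\infty$ and $0<r\le\infty$. For every path $h$ in
any metric space,
\[
\inf_\phi|h\circ\phi|_{B^\delta_{p,r}}\asymp|h|_{(q,p,r)\var},
\]
where $\phi$ ranges over all time changes and both sides may be infinite.
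\end{theorem}

The proof starts from a description of the Besov norm by level crossings. For
$k\in\mathbb Z$ let $\tau_0=0$ and
$\tau_{i+1}=\inf\{t>\tau_i:d(h_{\tau_i},h_t)=2^{-k}\}$, with
$\inf\emptyset=\infty$. Let $\cL_k$ consist of the intervals
$[\tau_i,\tau_{i+1}]$ with $\tau_{i+1}\le1$. Each $\cL_k$ is finite, it is empty
when $2^{-k}$ exceeds the diameter of the path, and $\cL=\bigcup_k\cL_k$ is
graded. Moreover,
\begin{equation}\label{cross}
h_I\ge3\cdot2^{-k}\quad\Longrightarrow\quad I\text{ contains a member of }\cL_k .
\end{equation}
Indeed, suppose $I=[s,t]$ contains none and $\tau_i\le s<\tau_{i+1}$. Then
$t<\tau_{i+2}$, so $d(h_s,h_{\tau_i})<2^{-k}$ and
$d(h_{\tau_i},h_t)<2\cdot2^{-k}$.

Given a family $\cF$ and positive numbers $m=(m_I)_{I\in\cF}$, thought of as
durations, put
\[
N_\cF(m)=\Big\|\,u^{-\alpha}\big\|(h_I)_{I\in\cF,\ m_I\le u}\big\|_{\ell^p}
\Big\|_{L^r((0,\infty),du/u)} .
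\]
This is non-increasing in each $m_I$, and $N_\cF(cm)=c^{-\alpha}N_\cF(m)$. For a
measure $\mu$ on $[0,1]$ we write $N_\cF(\mu)$ when $m_I=\mu(I)$. Lebesgue
measure is denoted by $\mathrm{Leb}$. The following lemma is proved in the
appendix.

\begin{lemma}\label{lem:cross}
Under the assumptions of Theorem \ref{thm:bes}, every graded family $\cF$
satisfies $N_\cF(\mathrm{Leb})\le C|h|_{B^\delta_{p,r}}$. Conversely,
$|h|_{B^\delta_{p,r}}\le CN_\cL(\mathrm{Leb})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:bes}]
Write $V=|h|_{(q,p,r)\var}$ and, for a given packing,
$\xi_I=\lambda_I^{-1/p}h_I$. For every $G\subset\cF$, also when $p=\infty$,
\begin{equation}\label{xi}
\|\xi\one_G\|_{L^p(\lambda)}=\|(h_I)_{I\in G}\|_{\ell^p}.
\end{equation}

\emph{Step 1: the embedding.} Since $V$ is invariant under time changes, the
lower bound for the infimum follows from $V\le C|h|_{B^\delta_{p,r}}$. Take a
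non-empty packing. Then $\sum_I\lambda_I|I|\le1$, so the numbers
$2^{-j}\lambda(2^{-j}<|I|\le2^{1-j})$, $j\in\mathbb Z$, have sum at most one. Let
$\theta$ be their majorant from (B) and put $t_j=2^j\theta_j$. We get
\[
\lambda(|I|>2^{-j})\le\sum_{i\le j}t_i\le4t_j .
\]
Let $R_j=\|(h_I)_{|I|\le2^{-j}}\|_{\ell^p}$. By \eqref{xi} and Chebyshev's
inequality on $\{|I|\le2^{-j}\}$, we have $\xi^*(5t_j)\le t_j^{-1/p}R_j$. Hence
\[
t_j^{1/q}\xi^*(5t_j)\le t_j^\alpha R_j=\theta_j^\alpha\cdot2^{j\alpha}R_j .
\]
As $1/\rho=\alpha+1/r$, H\"older's inequality, (C) and Lemma \ref{lem:cross}
yield
\[
\|\xi\|_{L^{q,\rho}(\lambda)}\le C\Big(\sum_j\theta_j\Big)^\alpha
\big\|(2^{j\alpha}R_j)_j\big\|_{\ell^r}\le CN_\cF(\mathrm{Leb})
\le C|h|_{B^\delta_{p,r}} .
\]
For the converse we may assume $0<V<\infty$, since $V=0$ only for constant paths.

\emph{Step 2: durations for one packing.} We claim that for every non-empty
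packing there is $m\in(0,\infty)^\cF$ with
\begin{equation}\label{fact}
\sum_I\lambda_Im_I\le1,\qquad N_\cF(m)\le C_1V .
\end{equation}
List $\cF$ as $I_1,I_2,\dots$ in non-increasing order of $\xi$. For
$l\in\mathbb Z$ let $G_l$ consist of those $I_i$ with
$2^l<\lambda_{I_1}+\dots+\lambda_{I_i}\le2^{l+1}$. Then $\lambda(G_l)\le2^{l+1}$
and $\xi\le\xi^*(2^l)$ on $G_l$. Note that $\rho<\infty$. By (B) and (C) there is
a slowly varying $\theta$ with
\[
\sum_l\theta_l\le\tfrac12,\qquad2^{l/q}\xi^*(2^l)\le CV\theta_l^{1/\rho}.
\]
Put $u_l=2^{-l}\theta_l$, and $m_I=u_l$ for $I\in G_l$. The first part of
\eqref{fact} is clear. By \eqref{xi},
\[
\|(h_I)_{I\in G_l}\|_{\ell^p}\le2^{(l+1)/p}\xi^*(2^l)
\le CV2^{-l\alpha}\theta_l^{1/\rho}=CVu_l^\alpha\theta_l^{1/r}.
\]
Since $u_{l+1}\le2^{-1/2}u_l$, it follows that
\[
u_l^{-\alpha}\|(h_I)_{m_I\le u_l}\|_{\ell^p}\le
CV\sum_{n\ge l}2^{-\alpha(n-l)/2}\theta_n^{1/r}.
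\]
Now (A) and (C) give the second part.

\emph{Step 3: a measure for one finite family.} Let $\cF$ be finite, non-empty
and graded. We show that
\begin{equation}\label{finite}
N_\cF(\mu)\le CV\quad\text{for some probability measure }\mu\text{ on }[0,1].
\end{equation}
Let $K=\{m\in(0,\infty)^\cF:N_\cF(m)\le C_1V\}$, a non-empty set. Consider a
convex combination $m=\sum_i\beta_im^i$ of elements of $K$. By Markov's
inequality,
\[
\one_{\{m_I\le u\}}\le2\sum_i\beta_i\one_{\{m^i_I\le2u\}} .
\]
With $a=\min(1,r)$, the number $N_\cF(m)^a$ is the norm of
$(u^{-\alpha}h_I)^a\one_{\{m_I\le u\}}$ in the normed space
$L^{r/a}(du/u;\ell^{p/a})$. Therefore
$N_\cF(m)^a\le2\sum_i\beta_iN_\cF(m^i/2)^a$, and so $N_\cF\le CV$ on the convex
hull of $K$.

Let $P$ be the convex set of vectors $(\mu(I))_{I\in\cF}$, with $\mu$ an
absolutely continuous probability measure. To prove \eqref{finite} it is enough
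to show that $3P$ meets the convex hull of $K$. If it does not, there is a
non-zero $\lambda\in\mathbb R^\cF$ with
\[
\lambda\cdot m\ge3\,\lambda\cdot x\qquad\text{for all }m\in K,\ x\in P .
\]
The set $K$ is stable under increasing coordinates, so $\lambda\ge0$. We
normalize $\lambda$ by
\[
\sup_{x\in P}\lambda\cdot x=\max\sum_I\lambda_I\one_{I^\circ}=1 .
\]
Then $\lambda'_I=\frac12(\lambda_I+1/\#\cF)$ defines a packing. Step 2 provides
$m\in K$ with $\lambda\cdot m\le2\lambda'\cdot m\le2$, a contradiction.

\emph{Step 4: a measure for all crossings.} For large $n$, apply \eqref{finite}
to $\cF_n=\bigcup_{k\le n}\cL_k$ and call the resulting measure $\mu_n$. Along a
subsequence, $\mu_n$ converges weakly to some $\mu_\infty$. Put
$\mu=\mu_\infty+\mathrm{Leb}$. Our intervals are closed, so for each $I$ we have
$\mu_n(I)\le\mu(I)$ for all large $n$ in the subsequence. Thus
$N_{\cF_k}(\mu)\le CV$ for every $k$, and $N_\cL(\mu)\le CV$ by monotone
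convergence.

\emph{Step 5: removal of atoms.} Let $x_1,x_2,\dots$ be the atoms of $\mu$, and
choose $\eta\in(0,1)$ with $\eta^{1-\alpha}\le V$. Pick integers $k_i$ with
$\sum_i\sum_{k>k_i}2\cdot2^{-k}\le\eta$. Let $\cB$ consist of all $I\in\cL_k$,
$k\in\mathbb Z$, which contain some $x_i$ with $k>k_i$. A point lies in at most
two members of $\cL_k$, so $\sum_{I\in\cB}h_I\le\eta$. Each $x_i$ lies in only
finitely many members of $\cL\setminus\cB$. Let $\varepsilon_i>0$ be less than
half the length of each of them.

We modify $\mu$ in two ways. First, each atom $x_i$ is replaced by the constant
density $\mu\{x_i\}/\varepsilon_i$ on
$[x_i-\varepsilon_i,x_i+\varepsilon_i]\cap[0,1]$. Second, for each $I\in\cB$ we
add the constant density $h_I/|I|$ on $I$. The resulting measure $\nu$ has no
atoms, full support and mass at most $5$. It satisfies $\nu(I)\ge\mu(I)$ on
$\cL\setminus\cB$, and $\nu(I)\ge h_I$ on $\cB$. The latter gives
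\[
\|(h_I)_{I\in\cB,\ \nu(I)\le u}\|_{\ell^p}\le\min(u,\eta)^{1-1/p}\,\eta^{1/p}.
\]
Since $0<\alpha<1-1/p$, we obtain $N_\cB(\nu)\le C\eta^{1-\alpha}\le CV$. Hence
$N_\cL(\nu)\le CV$.

Finally, let $\phi$ be the inverse of $t\mapsto\nu[0,t]/\nu[0,1]$. The crossing
intervals of $h\circ\phi$ are the $\phi^{-1}(I)$, $I\in\cL$. They have increments
$h_I$ and lengths at least $\nu(I)/5$. Lemma \ref{lem:cross}, applied to
$h\circ\phi$, gives $|h\circ\phi|_{B^\delta_{p,r}}\le CV$.
\end{proof}

Ordinary partitions already yield a sharp statement.

\begin{corollary}\label{cor:lor}
Let $\delta,p,r$ be as in Theorem \ref{thm:bes}. If $x_1\ge x_2\ge\dots$ are the
increments of a path $h$ over non-overlapping intervals, then
\[
\Big(\sum_nn^{\rho/q-1}x_n^\rho\Big)^{1/\rho}\le C\,|h|_{B^\delta_{p,r}} .
\]
Every non-increasing sequence $x_n\ge0$ for which the left side is finite occurs
in this way for a real path in $B^\delta_{p,r}$. In particular,
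$B^\delta_{p,r}\subset C^{q\var}$ for real paths if and only if $r\le p$.
\end{corollary}

\begin{proof}
The inequality is Theorem \ref{thm:bes} with $\lambda_I=1$. Conversely, let $x$
be given. By (B) there are $A<\infty$ and a slowly varying $\theta$ with
$\sum_l\theta_l\le1$ and $2^{l/q}x_{2^l}\le A\theta_l^{1/\rho}$ for $l\ge0$.
Place side by side trapezoids of height $x_n$ and width $w_l=2^{-l}\theta_l$,
where $2^l\le n<2^{l+1}$. They fit into $[0,1]$, and Lemma \ref{lem:trap} applies
because $w_l^{-\alpha}2^{l/p}x_{2^l}\le A\theta_l^{1/r}$. Lastly,
$\ell^{q,\rho}\subset\ell^q$ if and only if $\rho\le q$, that is, $r\le p$.
\end{proof}

\begin{remark}\label{rem:opt}
Suppose a functional $\Phi$ on paths is invariant under time changes and bounded
by $|\cdot|_{B^\delta_{p,r}}$. Theorem \ref{thm:bes} shows that
$\Phi\le C|\cdot|_{(q,p,r)\var}$. It therefore contains every embedding of these
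Besov spaces into a space of generalized variation. For $p=r=\infty$ our
functional is the $q$-variation, and we recover the familiar fact that paths of
finite $q$-variation are the time changes of $1/q$-H\"older paths
\cite[Chapter 5]{FV10}. See \cite{BG} for the analogous question about
differentiable functions.
\end{remark}

\begin{remark}\label{rem:ex}
Theorem \ref{thm:sob} is strictly stronger than \eqref{FV}. Give all members of
$\cL_k$ one weight $\lambda_k$, and optimize subject to $\sum_k\lambda_k\le1$.
This shows that
\begin{equation}\label{count}
\big\|\big(2^{-k}(\#\cL_k)^{1/q}\big)_k\big\|_{\ell^p}\le|h|_{(q,p)\var}.
\end{equation}
Now consider
\[
h_t=\sum_{n\ge1}n^{-1/p}\,2^{-n\delta}\operatorname{dist}(2^nt,\mathbb Z).
\]
This path is $\delta$-H\"older, so it has finite $q$-variation and belongs to the
Riesz type spaces of \cite{FP}. At the midpoint of a dyadic interval of length
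$2^{-n}$, it exceeds the mean of its endpoint values by
$\varepsilon_n=\frac12n^{-1/p}2^{-n\delta}$. One half of that interval thus has
increment at least $\varepsilon_n$. By \eqref{cross}, $\#\cL_k\ge2^n$ when
$\varepsilon_n/6<2^{-k}\le\varepsilon_n/3$, and then
$2^{-k}(\#\cL_k)^{1/q}\ge n^{-1/p}/12$. Each $k$ arises from boundedly many $n$,
so the left side of \eqref{count} is infinite. No time change of $h$ lies in
$W^{\delta,p}$.
\end{remark}

\begin{remark}
For real paths and $r=\infty$, Kolyada and Lind \cite{KL} showed that the
embedding into $C^{q\var}$ fails. Lind \cite{Li} then determined all embeddings
of $B^\delta_{p,\infty}$ into spaces of bounded $\Lambda$-variation, which is
essentially a dual form of that case of Corollary \ref{cor:lor}. Our use of
slowly varying majorants in Steps 1 and 2 and in the corollary follows his paper.
Stopping at successive crossings is a standard device in variation estimates for
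martingales, see \cite{PX}. Step 3 is a change of density argument in the spirit
of Maurey \cite{Ma}.
\end{remark}

\begin{remark}
One may take for $E$ the free nilpotent group $G^N(\mathbb R^d)$ with its
Carnot--Carath\'eodory distance. Theorem \ref{thm:bes} then tells which weakly
geometric rough paths can be parametrized so that the Besov theory of \cite{FS}
applies to them.
\end{remark}

\section{The Critical Case}\label{sec:crit}

In this section $E=\mathbb R$, and $\delta=1/p$ with $1<p<\infty$ unless stated
otherwise. For a step function $a=\sum_ic_i\one_{[s_{i-1},s_i)}$, with
$0=s_0<\dots<s_n=1$, put $\|a\|=(\sum_i|c_i|^p)^{1/p}$. The atomic space $U^p$ of
Koch and Tataru \cite{KT,HHK} has, modulo constants, the norm
\[
|h|_{U^p}=\inf\Big\{\sum_n\|a_n\|:\ h=\text{const}+\sum_na_n\text{ on }[0,1)\Big\}.
\]
It is invariant under time changes, and $|h|_{p\var}\le2|h|_{U^p}$.

\begin{theorem}\label{thm:crit}
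Let $1<p<\infty$ and let $h$ be a real path. Then
\[
\inf_\phi|h\circ\phi|_{B^{1/p}_{p,1}}\asymp|h|_{U^p}.
\]
If $r>1$, then $h\circ\phi\in B^{1/p}_{p,r}$ for some time change $\phi$, with no
condition on $h$.
\end{theorem}

The time change will be prescribed at more and more points. A \emph{sampling} of
$h$ is a sequence of nodes $(u_i,t_i)$ with $0=u_0<\dots<u_M=1$ and
$0=t_0<\dots<t_M=1$. Its \emph{polygon} is the function $f$ with $f(u_i)=h(t_i)$
which is affine on each $[u_{i-1},u_i]$. In a \emph{weak sampling} the $t_i$ need
only be non-decreasing.

\begin{lemma}\label{lem:refine}
Let a sampling with polygon $f$, a finite set $T\subset[0,1]$, and $\eta>0$ be
given, and fix $r\ge1$. If $r=1$, let $a_1,a_2,\dots$ be step functions with
$\sum_n\|a_n\|<\infty$ such that $h-\sum_na_n$ is constant on each
$[t_{i-1},t_i)$. Then one can add nodes so that the $t$-coordinates include $T$,
the $u$-coordinates have mesh at most $\eta$, and the new polygon $\tilde f$
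satisfies
\[
|\tilde f-f|_{B^{1/p}_{p,r}}\le
\begin{cases}\eta+C\sum_n\|a_n\|,&r=1,\\ \eta,&r>1.\end{cases}
\]
\end{lemma}

\begin{proof}
\emph{Step 1: loops and plateaus.} Fix a cell $[t_{i-1},t_i]$ and assume
$h(t_{i-1})\le h(t_i)$; the other case is symmetric. The function
\[
g(t)=\min\Big(\max_{[t_{i-1},t]}h,\ h(t_i)\Big)
\]
is continuous and non-decreasing on the cell. Its level sets are closed intervals
or points, and $h=g$ at both ends of each. Call a level set a \emph{loop} if it
meets $T\cap(t_{i-1},t_i)$.

To each loop we assign a \emph{plateau} in $[u_{i-1},u_i]$. If $f$ is constant
there, the loop is the whole cell and its plateau is $[u_{i-1},u_i]$. Otherwise,
for a loop at level $y$, take a closed subinterval of small length $\varepsilon$
containing the point where $f=y$. Do this in every cell, and pair the ends of
each plateau with the ends of its loop. We obtain a weak sampling whose polygon
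$f_1$ is constant on each plateau. As $\varepsilon\to0$, the difference $f_1-f$
is uniformly $O(\varepsilon)$ and has bounded Lipschitz constant. Thus
$\omega_p(f_1-f,\tau)=O(\min(\tau,\varepsilon))$, and we fix $\varepsilon$ so
small that $|f_1-f|_{B^{1/p}_{p,r}}\le\eta/3$.

The points of $T$ not yet sampled lie in the interiors of loops. Call them
$\tau_1<\dots<\tau_n$; if there are none, put $f_2=f_1$ and go to Step 6. Let
$\sigma_j$ be the left end of the loop containing $\tau_j$, and put
$x_j=h(\tau_j)-h(\sigma_j)$.

\emph{Step 2: blocks.} A \emph{block} is a non-empty set of consecutive indices
in $\{1,\dots,n\}$ belonging to one loop. Let $\gamma=1-1/p$. On real families
$c=(c_J)$ indexed by blocks, consider the norm
\[
\Sigma(c)=\max_\mu\sum_J|c_J|\,\mu(J)^\gamma,
\]
the maximum being over probability measures on $\{1,\dots,n\}$. If $c$ is
supported on disjoint blocks, then $\Sigma(c)\le\|c\|_{\ell^p}$ by H\"older's
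inequality. We say that $c$ \emph{represents} $x$ if $x=\sum_Jc_J\one_J$.

If $r>1$, let $\Sigma_0=\Sigma(c)$ for any representation $c$ of $x$. If $r=1$,
let $\Sigma_0=3\sum_k\|a_k\|$; we claim that some representation has
$\Sigma(c)\le\Sigma_0$. Since $x_j=\sum_k(a_k(\tau_j)-a_k(\sigma_j))$, it
suffices to treat the vector $(a(\tau_j)-a(\sigma_j))_j$ for a single step
function $a$. This vector vanishes on loops with no break point of $a$ in their
interior. Each step of $a$ meets the interior of at most two of the remaining
loops, and contains the left end of at most one of them. On those loops, the
vectors $(a(\tau_j))_j$ and $(a(\sigma_j))_j$ are therefore represented on
disjoint blocks, with norms at most $2\|a\|$ and $\|a\|$. This proves the claim.

\emph{Step 3: uncrossing.} The representations of $x$ with $\Sigma(c)\le\Sigma_0$
form a non-empty compact set. Choose one which minimizes
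$\sum_J|c_J|(\#J)^\gamma$, and call $J$ \emph{active} if $c_J\ne0$. For distinct
active blocks $J,K$ the following situations are impossible.
\begin{enumerate}
\item[(i)] $c_Jc_K>0$, the union $J\cup K$ is a block, and neither of $J,K$
contains the other.
\item[(ii)] $c_Jc_K<0$, the blocks intersect, and each of $J\setminus K$,
$K\setminus J$ is a block or empty.
\end{enumerate}
Indeed, we could transfer an amount $\min(|c_J|,|c_K|)$ to other blocks by the
respective identities
\[
\one_J+\one_K=\one_{J\cup K}+\one_{J\cap K},\qquad
\one_J-\one_K=\one_{J\setminus K}-\one_{K\setminus J}.
\]
The function $y\mapsto y^\gamma$ is strictly concave and strictly increasing.
Hence the transfer would not increase $\sum|c_J|\mu(J)^\gamma$ for any $\mu$, and
would strictly decrease $\sum|c_J|(\#J)^\gamma$.

It follows that any two active blocks are disjoint or nested. We also obtain a
\emph{sign rule}: active blocks with the same first index, or with the same last
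index, have coefficients of the same sign; and if one ends at $j$ while another
begins at $j+1$ in the same loop, their coefficients have opposite signs.

\emph{Step 4: layers.} Let $\mu$ attain the maximum in $\Sigma(c)$, and perturb
it to $(1-s)\mu+s\delta_j$, where $\delta_j$ is the unit mass at $j$. If an
active block containing $j$ had measure zero, this would gain a term of order
$s^\gamma$ and lose only $O(s)$. So all active blocks have positive measure, and
differentiation at $s=0$ gives
\begin{equation}\label{chain}
\sum_{J\ni j,\ J\text{ active}}|c_J|\,\mu(J)^{-1/p}\le\Sigma(c)\le\Sigma_0
\qquad\text{for every }j .
\end{equation}
To an active $J$ assign the real interval $\Gamma_J$ of length
$|c_J|\mu(J)^{-1/p}$ whose left end is the sum of the corresponding lengths over
all active $K\supsetneq J$. By \eqref{chain}, $\Gamma_J\subset[0,\Sigma_0]$. Cut
$[0,\Sigma_0]$ into consecutive intervals $\Delta_1,\dots,\Delta_L$, so that each
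$\Gamma_J$ is a union of some of them. They may be taken as short as we wish.

\emph{Layer $l$} consists of the active $J$ with $\Delta_l\subset\Gamma_J$. For
these we put
\[
c_{l,J}=\sgn(c_J)\,|\Delta_l|\,\mu(J)^{1/p}.
\]
The blocks of one layer are disjoint, and each block of layer $l+1$ is contained
in a block of layer $l$. Moreover,
\[
\sum_lc_{l,J}=c_J,\qquad\|(c_{l,J})_J\|_{\ell^p}\le|\Delta_l| .
\]

\emph{Step 5: trapezoids.} Choose widths $w_1,w_2,\dots$ successively, each
sufficiently small and at most half the previous one. For each block $J$ of layer
$l$, place a trapezoid of height $c_{l,J}$ and width $w_l$ as follows. If $l=1$,
its support lies in the interior of the plateau of the loop of $J$. If $l>1$, it
lies in the interior of the flat top of the trapezoid of layer $l-1$ whose block
contains $J$. Trapezoids of one layer get disjoint supports, in the order of
their blocks. There is then room for points $v_1<\dots<v_n$, each interior to the
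plateau of its loop, such that a trapezoid with block $J$ has $v_j$ on its flat
top if $j\in J$, and outside its support otherwise.

Let $f_2$ be $f_1$ plus all these trapezoids. Then $f_2(v_j)=h(\tau_j)$, and we
add the nodes $(v_j,\tau_j)$. Between two consecutive nodes on a plateau, the
only non-constant trapezoids are those whose blocks end at the left node or begin
at the right node. By the sign rule, $f_2$ is monotone there. Off the plateaus,
$f_2=f_1$ is affine between nodes. Lemma \ref{lem:trap} with $\alpha=0$ gives
\[
|f_2-f_1|_{B^{1/p}_{p,r}}\le C\,\|(|\Delta_l|)_l\|_{\ell^r}.
\]
For $r=1$ the right side is $C\Sigma_0$. For $r>1$ it is at most $\eta/3$ if the
$\Delta_l$ were chosen short enough.

\emph{Step 6: completion of the sampling.} Add further $u$-coordinates, so that
all break points of $f_2$ are included and the mesh is at most $\eta$. Suppose a
new coordinate $u$ lies between the consecutive existing nodes $(v,\tau)$ and
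$(v',\tau')$. Pair it with the first $t\in[\tau,\tau']$ at which $h(t)=f_2(u)$.
Since $f_2$ is monotone on $[v,v']$, the intermediate value theorem shows that
this defines a weak sampling. Its polygon is $f_2$.

Among the nodes which share a $t$-coordinate, at most one belongs to the original
sampling. Keep that one, or any one if there is none, and move the
$t$-coordinates of the others slightly to make the sequence strictly increasing.
For fixed $u$-coordinates the polygons form a finite-dimensional space. By
continuity of $h$, we can thus arrange that the polygon changes by at most
$\eta/3$ in $B^{1/p}_{p,r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $A_jh$ be the step function of averages of $h$ over the dyadic intervals of
length $2^{-j}$. Then $h=A_0h+\sum_j(A_{j+1}h-A_jh)$ on $[0,1)$. On either half
of such an interval $D$ we have $|A_{j+1}h-A_jh|\le2e(D)$, in the notation of the
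appendix. By \eqref{eD}, $\|A_{j+1}h-A_jh\|\le C2^{j/p}\omega_p(h,2^{-j})$. Hence
$|h|_{U^p}\le C|h|_{B^{1/p}_{p,1}}$, and the left side is invariant under time
changes.

Conversely, let $h=\text{const}+\sum_{n\ge1}a_n$ with
$S=\sum_n\|a_n\|\in(0,\infty)$. Choose $0=n_0<n_1<\dots$ with
$\sum_{n>n_k}\|a_n\|\le2^{-k}S$. Start with the nodes $(0,0)$ and $(1,1)$, whose
polygon $f^0$ has norm at most $C|h(1)-h(0)|\le CS$. Suppose the $k$-th sampling
has the break points of $a_1,\dots,a_{n_k}$ among its $t$-coordinates. Apply
Lemma \ref{lem:refine} with the step functions $(a_n)_{n>n_k}$ and
$\eta=2^{-k}\min(1,S)$. For $T$ take the break points of
$a_1,\dots,a_{n_{k+1}}$ and the multiples of $2^{-k}$ in $[0,1]$. The successive
polygons satisfy $|f^{k+1}-f^k|_{B^{1/p}_{p,1}}\le C2^{-k}S$.

The union of all nodes is an increasing bijection between two dense subsets of
$[0,1]$. It extends to a time change $\phi$. The polygons $f^k$ interpolate
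$h\circ\phi$ on grids of vanishing mesh, so they converge to it uniformly. By
Fatou's lemma, $|h\circ\phi|_{B^{1/p}_{p,1}}\le CS$.

For $r>1$, repeat the construction with $\eta=2^{-k}$ and no step functions.
\end{proof}

\begin{corollary}
Let $0<\delta<1$ and $1\le p,r\le\infty$. A real path $h$ has a time change in
$B^\delta_{p,r}$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\delta>1/p$ and $|h|_{(q,p,r)\var}<\infty$;
\item[(b)] $\delta=1/p$, $r=1$ and $|h|_{U^p}<\infty$;
\item[(c)] $\delta=1/p$ and $r>1$;
\item[(d)] $\delta<1/p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only $\delta<1/p$ is not covered by Theorems \ref{thm:bes} and \ref{thm:crit}. In
that case take $p<p_1<1/\delta$ and use
$B^{1/p_1}_{p_1,2}\subset B^\delta_{p,r}$.
\end{proof}

\begin{remark}
The inclusion $B^{1/p}_{p,1}\subset U^p$ is well known; the point of Theorem
\ref{thm:crit} is its converse up to a time change. Cases (c) and (d) are results
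of Bohr--P\'al type. They are included for completeness, and we claim no novelty
for them. For $W^{1/2,2}$ the statement follows from work of Sahakian \cite{Sa},
see the account in \cite{Le}. The uncrossing in Step 3 is familiar from optimal
transport on the line with concave cost \cite{Mc}.
\end{remark}

\begin{remark}
On the critical line our proof uses the order of $\mathbb R$. This cannot be
avoided altogether, since Lebedev \cite{Le} constructed planar H\"older paths
with no parametrization in $W^{1/2,2}$. When $\delta=1/p$, we do not obtain a
characterization for targets other than $\mathbb R$, nor for $r<1$.
\end{remark}

\section{Cameron--Martin Paths of fBM}

Let $\mathcal H^H$ be the Cameron--Martin space of fractional Brownian motion on
$[0,1]$, with Hurst parameter $0<H<1/2$.

\begin{theorem}
Let $q=1/(H+1/2)$. A real path $h$ with $h_0=0$ has a time change in
$\mathcal H^H$ if and only if $|h|_{(q,2)\var}<\infty$. More precisely, with
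constants depending only on $H$,
\[
\inf_\phi|h\circ\phi|_{\mathcal H^H}\asymp
\sup_{\text{\rm packings}}\Big(\sum_I\lambda_I^{1-q/2}h_I^q\Big)^{1/q}.
\]
\end{theorem}

\begin{proof}
Put $\delta=H+1/2$. In view of Theorem \ref{thm:sob}, we only need the known fact
that $\mathcal H^H=\{h\in W^{\delta,2}:h_0=0\}$ with equivalent norms; compare
\cite{DU}. We recall the reason. The covariance is a constant multiple of
$\int(e^{ity}-1)(e^{-isy}-1)|y|^{-2\delta}dy$. So $\mathcal H^H$ consists of the
restrictions to $[0,1]$ of the real functions
\[
h_t=\int_{\mathbb R}(e^{ity}-1)|y|^{-\delta}g(y)\,dy,\qquad g\in L^2(\mathbb R),
\]
with norm a multiple of $\inf\|g\|_{L^2}$. By Plancherel's theorem, the
$W^{\delta,2}$ semi-norm of such a function on $\mathbb R$ is a multiple of
$\|g\|_{L^2}$. Conversely, any $h\in W^{\delta,2}$ with $h_0=0$ extends to
$W^{\delta,2}(\mathbb R)$ with comparable norm, and one takes for $g$ a multiple
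of $|y|^\delta\hat h(y)$.
\end{proof}

\begin{remark}
In \cite{FV06}, Cameron--Martin paths were shown to have finite variation of
every order above $1/(H+1/2)$. The endpoint is contained in the work of Friz,
Gess, Gulisashvili and Riedel \cite{FGGR}. Even the endpoint condition is not
sufficient: for $p=2$, the path of Remark \ref{rem:ex} is $(H+1/2)$-H\"older, yet
none of its time changes lies in $\mathcal H^H$.
\end{remark}

\section{Appendix}

We prove Lemma \ref{lem:cross}. The first inequality is a version, for graded
families and metric targets, of Terehin's estimate for partitions; see
\cite[Section 2]{Li}. Let $\cD_n$ be the set of closed dyadic intervals of length
$2^{-n}$ in $[0,1]$, and put $\beta_n=2^{n\delta}\omega_p(h,2^{-n})$ for $n\ge0$.

\emph{Step 1: oscillations.} Let $M(A,A')$ be the mean of $d(h_u,h_v)$ over
$A\times A'$, and let $e(D)=M(D,D)$. By Jensen's inequality, with no restriction
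on $\alpha$,
\begin{equation}\label{eD}
\|(e(D))_{D\in\cD_n}\|_{\ell^p}\le2^{(n+1)/p}\,\omega_p(h,2^{-n}).
\end{equation}
Given $t\in D\in\cD_j$, choose $D=D_j\supset D_{j+1}\supset\dots\ni t$ with
$D_n\in\cD_n$. The function $M$ satisfies the triangle inequality, and
$M(D_n,D_{n+1})\le2e(D_n)$. By continuity of $h$, the mean of $d(h_u,h_t)$ over
$u\in D$ is at most $2\sum_{n\ge j}e(D_n)$. Hence
\[
\osc(h;D)\le4\sum_{n\ge j}\ \max_{D'\in\cD_n,\ D'\subset D}e(D').
\]
Minkowski's inequality and \eqref{eD} give
\[
O_j:=\|(\osc(h;D))_{D\in\cD_j}\|_{\ell^p}\le C\sum_{n\ge j}2^{-n\alpha}\beta_n .
\]

\emph{Step 2: graded families.} Let $\cF$ be graded and $j\ge0$. Each $I\in\cF$
with $2^{-j-1}<|I|\le2^{-j}$ has a point $x\in2^{-j-1}\mathbb Z$ in its interior.
The intervals belonging to one $x$ overlap pairwise, so the sum of their
increments is at most twice the largest one. They all lie within distance
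$2^{-j}$ of $x$, hence in a union of at most three consecutive members of
$\cD_j$. Consequently
$\|(h_I)_{2^{-j-1}<|I|\le2^{-j}}\|_{\ell^p}\le CO_j$. Summing over scales, we
find for every $j\in\mathbb Z$ that
\[
2^{j\alpha}\|(h_I)_{|I|\le2^{-j}}\|_{\ell^p}\le
C\sum_{n\ge\max(j,0)}(n-j+1)\,2^{-(n-j)\alpha}\beta_n .
\]
Since $\alpha>0$, (A) and (C) yield
$N_\cF(\mathrm{Leb})\le C\|\beta\|_{\ell^r}=C|h|_{B^\delta_{p,r}}$.

\emph{Step 3: the reverse inequality.} Suppose $d(h_t,h_{t+u})>0$, and choose $k$
with $3\cdot2^{-k}\le d(h_t,h_{t+u})<6\cdot2^{-k}$. By \eqref{cross}, there is
$I\in\cL$ with $I\subset[t,t+u]$ and $d(h_t,h_{t+u})\le6h_I$. For fixed $I$, the
set of $t$ with $I\subset[t,t+u]$ has measure at most $u$, and it is empty unless
$|I|\le u$. Therefore, for finite or infinite $p$,
\[
\omega_p(h,\tau)\le6\,\tau^{1/p}\,\|(h_I)_{I\in\cL,\ |I|\le\tau}\|_{\ell^p}.
\]
Take $\tau=2^{-j}$, multiply by $2^{j\delta}$ and use (C) to conclude that
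$|h|_{B^\delta_{p,r}}\le CN_\cL(\mathrm{Leb})$. \qed

\end{document}
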